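\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bL{\mathbb{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[H\"ormander's theorem with complex noise]
{H\"ormander's theorem for SPDEs with complex noise
and for the quantum filtering equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

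\begin{abstract}
We prove a local H\"ormander theorem for linear SPDEs in which the
vector fields in the stochastic part are multiplied by complex numbers
of modulus at most one. This class contains the filtering equations
for diffusion processes and the quantum filtering equation built from
symmetric first-order operators. The latter has no dissipation and
gains no regularity in mean square. Nevertheless, under the bracket
condition all its generalized solutions are smooth with probability
one. Brackets with the drift and with the noise are allowed, and for
analytic vector fields the condition is also necessary. Our
restrictions on the moments and on the H\"older exponent in time are
shown to be sharp.
\end{abstract}

\keywords{Hypoellipticity, SPDEs, H\"ormander's theorem,
quantum filtering}
\subjclass[2020]{60H15, 35H10, 81S22}

\maketitle

\section{Introduction}

We work on a probability space $(\Omega,\cF,P)$ whose filtration
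$\{\cF_t\}$ satisfies the usual conditions and which carries an
$m$-dimensional Wiener process $(w^1_t,...,w^m_t)$.
Write $D_j=\partial/\partial x^j$ and consider real vector fields
$$
X_k=\sum_{j=1}^d\sigma^{jk}_t(x)D_j,\quad k=0,1,...,m,
$$
and complex-valued functions $c_t(x)$, $\nu^k_t(x)$ on $\bR^d$. All of
them are smooth in $x$ and may depend on $(\omega,t)$. Fix
{\em complex\/} numbers $\theta_1,...,\theta_m$ with $|\theta_k|\le1$
and set
\begin{equation}\label{ops}
L=\tfrac12\sum_kX_k^2+X_0+\sum_k\bar\theta_k\nu^kX_k+c,
\quad M_k=\theta_kX_k+\nu^k,
\end{equation}
where, as everywhere below, $\sum_k$ runs over $k=1,...,m$.
We study the equation
\begin{equation}\label{eq}
du_t=(Lu_t+f_t)\,dt+\sum_k(M_ku_t+g^k_t)\,dw^k_t .
\end{equation}

If the coefficients are real and each $\theta_k$ is $0$ or $1$, this is
the equation considered by Krylov \cite{K2}, which comes from filtering
of diffusion processes. If $|\theta_k|=1$ and
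$\nu^k=\frac12\theta_k\,{\rm div}\,\sigma^k$ for all $k$, then for
suitable $X_0$ and $c$ we have $L=-iH-\frac12\sum_kM_k^*M_k$, with any
prescribed symmetric first-order operator $H$. Then \eqref{eq} with
$f=g^k=0$ is the linear quantum filtering equation of Belavkin
\cite{Be} (see also \cite{Ko2}). An index with $\theta_k=\pm i$
describes continuous measurement of the momentum along $X_k$.

Our goal is to show that \eqref{eq} is locally hypoelliptic in $x$ if
the fields $X_k$ with $\theta_k\ne\pm1$, together with their iterated
brackets with $\partial_t-X_0,X_1,...,X_m$, span $\bR^d$. For analytic
autonomous fields we also show that it is not hypoelliptic otherwise.

Thus a nonreal $\theta_k$ on the unit circle is as good as
$\theta_k=0$, although it contributes no dissipation to the energy
identity. The simplest example is
\begin{equation}\label{wave}
du_t=\tfrac12D_1^2u_t\,dt-iD_1u_t\,dw_t,\qquad
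u_t(x)=\exp(i\lambda x+\lambda w_t-\lambda^2t).
\end{equation}
Here $E|u_t|^2=1$ for every real $\lambda$, and yet high frequencies
are damped on each trajectory.

For real equations hypoellipticity was studied by Chaleyat-Maurel and
Michel \cite{CM}, and smoothness of conditional densities was obtained
through the Malliavin calculus in \cite{BM} and \cite{KS}. Krylov
\cite{K2} questioned the passage in \cite{CM} from one Sobolev index to
all others. He proved a local theorem for all generalized solutions and
predictable coefficients, assuming that the fields with $\theta_k=0$
generate $\bR^d$ by themselves. He removes the noise by the
It\^o--Wentzell formula and then applies \cite{K1}. Qiu \cite{Q}
obtained a global version by mean-square energy estimates, under the
same kind of condition. Our theorem contains the interior smoothness
statement of \cite{K2}, and already for real equations it also admits
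brackets with the drift and the noise.

These methods are not available for nonreal $\theta_k$ on the unit
circle. There is no underlying diffusion process, no change of
variables removes the noise, and the mean-square estimates are false
(Remark \ref{nogain}). Brze\'zniak and Veraar \cite{BV} discovered that
symmetric noise of first order is better behaved in $L_p(\Omega)$ with
$p<2$ than in $L_2(\Omega)$. In their setting all operators are
functions of a single one, as in \eqref{wave}. Smoothing is also known
for explicitly solvable quantum filters \cite{Ko1}. For the averaged
(Lindblad) equations, preservation of regularity is studied in
\cite{Mo}, and H\"ormander-type conditions appear in \cite{FG} and
\cite{Sm}. We know of no previous H\"ormander theorem for the quantum
filter itself.

Our proof rests on the following observation. If $G$ is an operator of
order zero, then in the drift of $(Gu_t,u_t)$ the second-order terms
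with $|\theta_k|=1$ combine into a double commutator, which has order
zero. Hence the quadratic variation of $(Gu_t,u_t)$ is controlled by
quantities of order zero. But the integrand of the martingale part
contains $({\rm Im}\,\theta_k)(GX_ku_t,u_t)$, which has order one. This
gain replaces the dissipation. We pass it on to the brackets by taking
$G=e^{i\mu A}$ with large $\mu$. The scheme of building an ideal of
operators that gain regularity is due to Kohn \cite{Kn}. The principle
that a small semimartingale has small characteristics is familiar from
the Malliavin calculus \cite{No}. We do not treat $|\theta_k|>1$ or
Hamiltonians of second order.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product (linear
in the first argument) and the norm in $L_2=L_2(\bR^d)$. We set
$\Lambda=(1-\Delta)^{1/2}$, and $\|z\|_s=\|\Lambda^sz\|$ is the norm in
$H^s$. A number $T\in(0,\infty)$ and an open ball $\cO\subset\bR^d$ are
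fixed, and $\cO_T=(0,T]\times\cO$. Functions in $C^\infty_0(\cO_T)$
need not vanish at $t=T$. Constants denoted by $N$ are nonrandom.

The results are stated in Section \ref{main}. In Section \ref{red} we
bring the equation to a form that survives localization, and in Section
\ref{ito} we derive It\^o's formula for quadratic forms. Section
\ref{neg} contains the principal estimates. The three theorems are
proved in Sections \ref{p1}--\ref{p3}, and Section \ref{ex} contains an
example concerning regularity in time.

\section{Main results}\label{main}

Let $\cB$ be the set of functions on $\Omega\times[0,T]\times\bR^d$
which are predictable for each $x$, smooth in $x$, and bounded along
with each derivative in $x$. For $\gamma\in(0,1]$ let $\cB^\gamma$
consist of those $a\in\cB$ for which
$|D^\alpha(a_t-a_s)|\le N_\alpha|t-s|^\gamma$ for every multi-index
$\alpha$. We identify vector fields with their coefficients and use
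the same notation for them.

The following is assumed throughout. Its last requirement is no
restriction in local questions.

\begin{assumption}\label{a1}
We have $\sigma^k,\nu^k,c\in\cB$, and the $\sigma^k$ vanish outside a
fixed ball.
\end{assumption}

\begin{definition}
Let $u_t,f_t,g^k_t$, $t\in[0,T]$, be processes with values in the
distributions on $\cO$, whose pairings with test functions are
predictable. We call $u$ a {\em solution\/} of \eqref{eq} if

(i) for each $\zeta\in C_0^\infty(\cO)$ there is an $s\in\bR$ such that
the norms $\|\cdot\|_s$ of $\zeta u_t$, $\zeta f_t$, $\zeta g^k_t$ are
square integrable over $[0,T]$ (a.s.);

(ii) for each test function, \eqref{eq} paired with it holds in the
integral form for all $t\in[0,T]$ (a.s.).
\end{definition}

By using a countable dense set of test functions one sees that
$\zeta u_t$ is then (a.s.) a continuous $H^{s-2}$-valued process.

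Set $J=\{k\in\{1,...,m\}:\theta_k\ne\pm1\}$.

\begin{definition}\label{dL}
Let $\bL$ be the smallest set of real vector fields of class $\cB$
which contains $X_k$, $k\in J$, is closed under linear combinations
with real coefficients from $\cB$, and has the following properties
for each $V\in\bL$.

(a) If $|\theta_k|<1$, then $[X_k,V]\in\bL$.

(b) If $V\in\cB^\gamma$ with $\gamma>1/2$, then $[X_k,V]\in\bL$ for all
$k=1,...,m$.

(c) If $V_t=V_0+\int_0^t\dot V_s\,ds$ with $\dot V\in\cB$, and a field
$W\in\cB^\gamma$, $\gamma>0$, differs by an element of $\bL$ from
\begin{equation}\label{drift}
\dot V-[X_0,V]+\tfrac12\sum_k[X_k,[X_k,V]],
\end{equation}
then $W\in\bL$.
\end{definition}

\begin{remark}\label{ideal}
Rule (a) requires no regularity in $t$ and yields the fields used in
\cite{K2}. If all time derivatives of the $\sigma^k$ exist and are in
$\cB$, then the last sum in \eqref{drift} is in $\bL$ by (b). In that
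case $\bL$ contains the ideal $\cI$ generated by $X_k$, $k\in J$, in
the Lie algebra generated by $\partial_t-X_0,X_1,...,X_m$.
\end{remark}

Fix $\Omega_0\in\cF$ and a sequence $V^1,V^2,...\in\bL$.

\begin{assumption}\label{a2}
For each $\omega\in\Omega_0$ and each compact subset of $\cO_T$ there
is an integer $r\geq1$ such that on this subset
\begin{equation}\label{H}
\sum_{j\le r}(V^j_t(x)\cdot\xi)^2\ge|\xi|^2/r,\quad\xi\in\bR^d.
\end{equation}
\end{assumption}

Our principal result is the following.

\begin{theorem}\label{t1}
Let $u$ be a solution of \eqref{eq}.

(i) Let Assumption \ref{a2} hold. Suppose that on $\Omega_0$ we have
$\zeta f,\zeta g^k\in L_2([0,T],H^n)$ for all $n$ and
$\zeta\in C^\infty_0(\cO_T)$. Then for almost all $\omega\in\Omega_0$
the derivatives of $u$ in $x$ of all orders are continuous functions
on $\cO_T$.

(ii) Let $0<p<2$, $s,n\in\bR$, $r\ge1$, and let
$\zeta,\zeta'\in C_0^\infty(\cO_T)$ with $\zeta'=1$ near the support of
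$\zeta$. Let $\tau\le T$ be a stopping time such that, for almost all
$t<\tau$, \eqref{H} holds wherever $\zeta'\ne0$. Then
\begin{equation}\label{est}
E\sup_{t\le\tau}\|\zeta u_t\|_n^p\le NE\Big(\int_0^\tau
\big[\|\zeta'u_t\|_s^2+\|\zeta'f_t\|_{n+1}^2
+\sum_k\|\zeta'g^k_t\|_{n+2}^2\big]dt\Big)^{p/2},
\end{equation}
where $N$ is independent of $u,f,g^k$, and $\tau$.
\end{theorem}

\begin{remark}
Letting $\lambda\to\infty$ in \eqref{wave} shows that \eqref{est} fails
for $p=2$. Section \ref{ex} shows that $1/2$ in rule (b) cannot be
replaced by a smaller number. One also cannot allow arbitrary complex
vector fields. Indeed, the real and imaginary parts of Lewy's operator
$Z$ satisfy H\"ormander's condition, but the nonsmooth solutions of
$Zu=0$ satisfy $du=-Z^*Zu\,dt+Zu\,dw^1_t+iZu\,dw^2_t$.
\end{remark}

If only a part of the output of a quantum system is recorded, the
filter is a density matrix, obtained by averaging
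$u_t(x)\overline{u_t(y)}$ over the unrecorded noises. A detector of
efficiency $\varkappa\in(0,1)$ is described by splitting a field $X$
into a recorded field $\sqrt\varkappa X$ and an unrecorded field
$\sqrt{1-\varkappa}X$. The next result covers every positive
efficiency.

\begin{theorem}\label{t2}
Let $\Omega=\Omega'\times\Omega''$ be a product of filtered probability
spaces, with $w^1,...,w^{m'}$ defined on $\Omega'$ and the other $w^k$
on $\Omega''$. In the definition of $\cB$ admit only functions
independent of $\omega''$, and in Definition \ref{dL} replace $J$ with
$\{k\in J:k\le m'\}$. Let Assumptions \ref{a1} and \ref{a2} hold in
this sense, with $\Omega_0\subset\Omega'$. Let $u$ be a solution with
$f=g^k=0$ such that for each $\zeta\in C_0^\infty(\cO)$ we have
$E\int_0^T\|\zeta u_t\|_s^2\,dt<\infty$ for some $s$.

Then, for almost all $\omega'\in\Omega_0$,
$$
\sup_{t\le T}E''\|\zeta u_t\|_n^2<\infty\quad
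\text{for all } n \text{ and }\zeta\in C^\infty_0(\cO_T),
$$
where $E''$ is the integral over $\Omega''$. In particular, the kernel
$E''u_t(x)\overline{u_t(y)}$ is smooth in $\cO\times\cO$ for all
$t\in(0,T]$.
\end{theorem}

Together with Remark \ref{ideal}, our last theorem shows that for
analytic autonomous fields the condition $\cI(x)=\bR^d$ for all $x$ is
necessary and sufficient for local hypoellipticity.

\begin{theorem}\label{t3}
Let the coefficients be independent of $(\omega,t)$ and let the
$\sigma^k$ be real analytic in $\cO$. Suppose that $\cI(x_0)\ne\bR^d$
at a point $x_0\in\cO$. Then there exist a neighborhood $\cO'$ of
$x_0$, a number $T'>0$, an event $\Omega_0$ of positive probability,
and a solution of \eqref{eq} in $[0,T']\times\cO'$, such that on
$\Omega_0$ we have $f=g^k=0$ and every $u_t$ is a nonzero singular
measure.
\end{theorem}

\section{A reduction of the equation}\label{red}

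We write $A\in\Psi^s$ if $A$ is a pseudodifferential operator whose
symbol satisfies
$$
|D_x^\alpha D_\xi^\beta a(x,\xi)|\le
N_{\alpha\beta}(1+|\xi|)^{s-|\beta|}.
$$
The symbol may depend on $(\omega,t)$ in a predictable way, and on
other parameters, but {\em the constants may not}. We use the following
facts (see \cite[Section 18.1]{Ho}). If $A\in\Psi^s$ and $B\in\Psi^r$,
then
$$
A^*\in\Psi^s,\quad AB\in\Psi^{s+r},\quad [A,B]\in\Psi^{s+r-1},
\quad\|Az\|_r\le N\|z\|_{r+s}.
$$
Each of the resulting constants is bounded by a polynomial in finitely
many of the original ones.

Set
$$
b_k=\tfrac12{\rm div}\,\sigma^k,\quad Y_k=X_k+b_k,\quad
\beta_k=\nu^k-\theta_kb_k,\quad\kappa_k=1-|\theta_k|^2 .
$$
Then $Y_k^*=-Y_k$ for $k=0,...,m$. Regarding functions as
multiplication operators, we have, with some $c'\in\cB$,
\begin{equation}\label{LY}
L=\tfrac12\sum_kY_k^2+Y_0+\sum_kY_k(\bar\theta_k\beta_k-\kappa_kb_k)+c',
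\quad M_k=\theta_kY_k+\beta_k.
\end{equation}

Let $\psi$ be a nonrandom pseudodifferential operator depending
smoothly on $t$, and set $P_k=[\psi,Y_k]$. We have
$\psi Y_k^2=Y_k^2\psi+2Y_kP_k+[P_k,Y_k]$. Therefore, applying $\psi$ to
\eqref{eq} we find that $v=\psi u$ satisfies
\begin{equation}\label{model}
\begin{split}
dv={}&\Big[\tfrac12\sum_kY_k^2v+Y_0v
+\sum_kY_k(\bar\theta_kh^k+\kappa_ke^k)+e^0\Big]dt\\
&+\sum_k(\theta_kY_kv+h^k)\,dw^k_t,
\end{split}
\end{equation}
where
\begin{equation}\label{free}
\begin{split}
h^k={}&\theta_kP_ku+\psi\beta_ku+\psi g^k,\qquad e^k=P_ku-\psi b_ku,\\
e^0={}&\Big(\dot\psi+\psi c'+P_0+\sum_k\big\{\tfrac12[P_k,Y_k]
+P_k(\bar\theta_k\beta_k-\kappa_kb_k)\big\}\Big)u\\
&+\psi f-\sum_k\bar\theta_kY_k\psi g^k .
\end{split}
\end{equation}
All operators acting on $u$ in \eqref{free} have the same order as
$\psi$. For $\theta_k\in\{0,1\}$, free terms arranged as in
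\eqref{model} are used in \cite{Q}.

\section{It\^o's formula for quadratic forms}\label{ito}

Let $v$ be a continuous adapted $H^2$-valued process satisfying
\eqref{model} with arbitrary predictable $h^k,e^k,e^0$ having paths in
$L_2([0,T],H^1)$. Set
$$
F=\|e^0\|^2+\sum_k(\|h^k\|^2+\|e^k\|^2),\quad
Q=\|v\|^2+F+\sum_k\kappa_k\|Y_kv\|^2 .
$$
Call a predictable family of operators $G_t$ {\em admissible\/} if it
is bounded in each $H^s$, if $G_t=G_0+\int_0^t\dot G_s\,ds$ strongly in
$L_2$, and if $\dot G$, $[Y_k,G]$, and $[Y_k,[Y_k,G]]$, $k=0,...,m$,
are bounded in $L_2$. All bounds are to be uniform in $(\omega,t)$.
Define
$$
\cL G=\tfrac12\sum_k[Y_k,[Y_k,G]]-[Y_0,G].
$$

\begin{lemma}\label{lito}
For admissible $G$ we have
\begin{equation}\label{I}
d(Gv,v)=\big[((\dot G+\cL G)v,v)+R(G)\big]dt+\sum_kS^k(G)\,dw^k_t,
\end{equation}
where
\begin{equation}\label{S}
S^k(G)=2i({\rm Im}\,\theta_k)(GY_kv,v)-\bar\theta_k([Y_k,G]v,v)
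+(Gh^k,v)+(Gv,h^k),
\end{equation}
\begin{equation}\label{R}
|R(G)|\le N\|G\|Q+NQ^{1/2}\sum_k
\big(\|[Y_k,G]v\|+\|[Y_k,G]^*v\|\big).
\end{equation}
Moreover, for every stopping time $\tau\le T$,
\begin{equation}\label{en}
E\|v_\tau\|^2+E\int_0^\tau Q\,dt\le NE\|v_0\|^2
+NE\int_0^\tau(\|v\|^2+F)\,dt.
\end{equation}
\end{lemma}

Proof. We apply It\^o's formula in $L_2$. The martingale part gives
\eqref{S}. To compute the drift, fix $k\ge1$, drop this index, and set
$z=\bar\theta h+\kappa e$. Since $Y^*=-Y$, we have
$$
\tfrac12(GY^2v,v)+\tfrac12(Gv,Y^2v)+|\theta|^2(GYv,Yv)
=\tfrac12([Y,[Y,G]]v,v)-\kappa(GYv,Yv),
$$
$$
(GYz,v)+(Gv,Yz)=-([Y,G]z,v)-([Y,G]v,z)-(Gz,Yv)-(GYv,z).
$$
The remaining It\^o terms are
$(G\bar\theta h,Yv)+(GYv,\bar\theta h)+(Gh,h)$. The first two of them
cancel the contribution of $h$ to $-(Gz,Yv)-(GYv,z)$. Hence \eqref{I}
holds with
\begin{align*}
R(G)={}&(Ge^0,v)+(Gv,e^0)\\
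&+\sum_k\big[(Gh^k,h^k)-([Y_k,G]z^k,v)-([Y_k,G]v,z^k)\big]\\
&-\sum_k\kappa_k\big[(GY_kv,Y_kv)+(Ge^k,Y_kv)+(GY_kv,e^k)\big],
\end{align*}
which yields \eqref{R}. For $G=I$ this formula gives
$$
R(I)\le N(\|v\|^2+F)-\tfrac12\sum_k\kappa_k\|Y_kv\|^2,
$$
and \eqref{en} follows by localization and Fatou's lemma. The lemma is
proved.

The next lemma is not needed for Theorems \ref{t1} and \ref{t2}.

\begin{lemma}\label{exist}
Let $u_0\in H^s$ be nonrandom and $f=g^k=0$. Then \eqref{eq} has a
unique solution on $\bR^d$ which is continuous in $H^{s-2}$ and belongs
to $L_2(\Omega\times[0,T],H^s)$. Its norm in the latter space is at
most $N\|u_0\|_s$.
\end{lemma}

Proof. In \eqref{LY} replace each $Y_k$ with
$(1-\eps\Delta)^{-1}Y_k(1-\eps\Delta)^{-1}$. These operators are
skew-adjoint and bounded in every Sobolev space, so the modified
equation has a solution $u^\eps$ in $H^s$ and the above computations
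apply to it. They also belong to $\Psi^1$ uniformly in $\eps\in(0,1]$.
Hence \eqref{free} with $\psi=\Lambda^s$ gives $F\le N\|v\|^2$.
By \eqref{en} and Gronwall's lemma,
$E\|u^\eps_t\|_s^2\le N\|u_0\|_s^2$. A weak limit point of $u^\eps$
satisfies the linear equation \eqref{eq}, and therefore has a
modification continuous in $H^{s-2}$. Uniqueness follows from
\eqref{en} with $\psi=\Lambda^{s-4}$. The lemma is proved.

\begin{remark}\label{nogain}
Let $|\theta_k|=1$ for all $k$ and $u_0\in C_0^\infty(\bR^d)$. For
$v=\Lambda^su$ we have $|R(I)|\le N\|v\|^2$, so that
$E\|u_t\|_s^2\ge e^{-Nt}\|u_0\|_s^2$ for every $s$. Thus there is no
smoothing in mean square, whatever the brackets are.
\end{remark}

\section{On negligible operators}\label{neg}

Let $\lambda\ge1$. By a {\em $\lambda$-pair\/} we mean a process $v$ as
in Section \ref{ito} and a stopping time $\tau\le T$ such that $v_0=0$,
the Fourier transform of $v_t$ vanishes for $|\xi|<\lambda$, and
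$$
E\Big[\sup_{t\le\tau}\|v_t\|^2+\int_0^\tau F\,dt\Big]\le1 .
$$
For a scalar process $y$ write $\cE y=E\int_0^\tau y_t\,dt$. By
\eqref{en} we have $\cE Q\le N$. In this section the constants do not
depend on $\lambda$, on the pair, or on the parameters $\mu\ge1$ and
$\delta\in(0,1]$ introduced below.

\begin{definition}
An operator $A\in\Psi^0$ is {\em negligible\/} if there are
$\eps\in(0,1]$ and $N$ such that $\cE\|Av\|^2\le N\lambda^{-2\eps}$ for
all $\lambda\ge1$ and all $\lambda$-pairs. The set of such operators is
denoted by $\cN$.
\end{definition}

Since $\|v\|_{-1}\le\lambda^{-1}\|v\|$, for $A,K\in\Psi^0$ we have
\begin{equation}\label{id}
\|AKv\|\le N\|Av\|+N\lambda^{-1}\|v\|,\quad
\|A^*v\|^2\le\|Av\|^2+N\lambda^{-1}\|v\|^2 .
\end{equation}
Thus $\cN$ is a two-sided ideal in $\Psi^0$ which contains $\Psi^{-1}$
and is closed under taking adjoints.

For admissible $G$ let $|G|$ be the sum of the suprema over
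$(\omega,t)$ of the operator norms in $L_2$ of $G$, $\dot G+\cL G$, and
$[Y_k,G]$, $k\geq1$. By \eqref{I} and \eqref{R},
\begin{equation}\label{mart}
E\sup_{t\le\tau}\Big|\sum_k\int_0^tS^k(G)\,dw^k_s\Big|\le N|G| .
\end{equation}
In particular, this stochastic integral stopped at $\tau$ has mean
zero. It follows that, if $\|G\|\le N$, then
\begin{equation}\label{mean}
\big|\cE((\dot G+\cL G)v,v)\big|\le N+N\sum_k
\big(\cE\|[Y_k,G]v\|^2+\cE\|[Y_k,G]^*v\|^2\big)^{1/2}.
\end{equation}

In the first lemma the quadratic variation takes the place of
dissipation.

\begin{lemma}\label{l1}
If $k\in J$, then $\Lambda^{-1}X_k\in\cN$.
\end{lemma}

Proof. We have
$$
\|Y_kv\|_{-1}^2\le\|Y_kv\|_{-1/2}\|Y_kv\|_{-3/2}
\le N\lambda^{-1/2}\|Y_kv\|_{-1/2}\|v\|.
$$
Hence it suffices to show that
\begin{equation}\label{half}
\cE\|Y_kv\|_{-1/2}^2\le N .
\end{equation}
If $|\theta_k|<1$, this follows from $\cE Q\le N$. Otherwise
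${\rm Im}\,\theta_k\ne0$. By \eqref{mart} and Davis's inequality,
$$
\cE|S^k(G)|\le T^{1/2}E\Big(\int_0^\tau|S^k(G)|^2dt\Big)^{1/2}\le N|G|,
$$
and then \eqref{S} gives
\begin{equation}\label{qv}
\cE|(GY_kv,v)|\le N|G| .
\end{equation}

We want to take $G=\Lambda^{-1}X_k$, which is only measurable in $t$.
By Assumption \ref{a1},
$$
\sigma^{jk}_t(x)=\int_{\bR^d}e^{iy\cdot x}a^j_t(y)\,dy,\quad
|a^j_t(y)|\le N_n(1+|y|)^{-n}\quad\text{for all }n.
$$
The operators $G_{j,y}=\Lambda^{-1}e^{iy\cdot x}D_j$ are independent of
$(\omega,t)$, and $|G_{j,y}|$ grows at most polynomially in $y$.
Applying \eqref{qv} to them and integrating in $y$, we get
$\cE|(\Lambda^{-1}X_kY_kv,v)|\le N$. Finally,
$\Lambda^{-1}X_kY_k-Y_k\Lambda^{-1}Y_k\in\Psi^0$ and
$(Y_k\Lambda^{-1}Y_kv,v)=-\|Y_kv\|^2_{-1/2}$. This proves \eqref{half}
and the lemma.

The proof of the next lemma is Kohn's argument \cite{Kn}.

\begin{lemma}\label{l2}
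If $|\theta_k|<1$ and $A\in\cN$, then $[Y_k,A]\in\cN$.
\end{lemma}

Proof. With $B=[Y_k,A]\in\Psi^0$ we have
$$
\|Bv\|^2=-(Av,Y_kBv)-(Y_kv,A^*Bv)\le NQ^{1/2}(\|Av\|+\|A^*Bv\|).
$$
Since $A^*B\in\cN$, the lemma is proved.

For the other brackets we need some formulas. Let $A\in\Psi^0$ be
self-adjoint and {\em differentiable}, by which we mean that
$A_t=A_0+\int_0^t\dot A_s\,ds$ with $\dot A\in\Psi^0$. Set
$$
U(s)=e^{isA},\quad U=U(\mu),\quad B_k=[Y_k,A],\quad C=\dot A+\cL A .
$$
The $B_k$ are self-adjoint. The $U(s)$ are unitary in $L_2$ and, being
given by power series, are bounded in every Sobolev space. By
differentiating $U(s)Y_kU(\mu-s)$ in $s$ we get
\begin{equation}\label{U1}
[Y_k,U]=i\int_0^\mu U(s)B_kU(\mu-s)\,ds .
\end{equation}
The same formula with $\dot A$ in place of $B_k$ gives $\dot U$.
Commuting \eqref{U1} with $Y_k$ once more, we see that $U$ is
admissible and
\begin{equation}\label{U2}
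\begin{split}
\dot U+\cL U={}&i\int_0^\mu U(s)CU(\mu-s)\,ds\\
&-\sum_k\int_0^\mu\!\!\int_0^{\mu-s}U(s)B_kU(r)B_kU(\mu-s-r)\,dr\,ds .
\end{split}
\end{equation}
Also, by the spectral theorem and \eqref{id}, for $K\in\Psi^0$ and
$|s|\le\mu$,
\begin{equation}\label{U3}
\|U(s)Kv-Kv\|\le\mu\|AKv\|\le N\mu(\|Av\|+\lambda^{-1}\|v\|).
\end{equation}

Call $A\in\Psi^0$ {\em $\gamma$-H\"older\/} if
$|t-s|^{-\gamma}(A_t-A_s)$ satisfies the estimates defining $\Psi^0$
uniformly in $s\ne t$. In that case
$A^\delta_t=\delta^{-1}\int_{t-\delta}^tA_{s\vee0}\,ds$ is predictable
and differentiable, and, uniformly in $\delta$,
\begin{equation}\label{moll}
A^\delta,\quad\delta^{-\gamma}(A^\delta-A),\quad
\delta^{1-\gamma}\dot A^\delta\ \in\Psi^0 .
\end{equation}

The operations $[Y_k,\cdot\,]$ and $\cL$ commute with taking adjoints.
Therefore in the next two lemmas we may treat the real and imaginary
parts separately and assume that $A$ and $B$ are self-adjoint.

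\begin{lemma}\label{l3}
If $A\in\cN$ is $\gamma$-H\"older with $\gamma>1/2$, then
$[Y_k,A]\in\cN$ for all $k=1,...,m$.
\end{lemma}

Proof. Let $\eps$ correspond to $A$ and take
$\delta=\lambda^{-\eps/\gamma}$. Construct $U,B_k,C$ from $A^\delta$,
and set $\rho=\|A^\delta v\|+\lambda^{-1}\|v\|$. By \eqref{moll},
$$
\cE\rho^2\le N\delta^{2\gamma},\quad\|C\|\le N\delta^{\gamma-1}.
$$
Removing the unitary factors one at a time, from right to left, by
means of \eqref{U3}, we get
$$
\|U(s)B_kU(r)B_kU(\mu-s-r)v-B_k^2v\|\le N\mu\rho .
$$
Hence \eqref{U2} yields
$$
\Big|((\dot U+\cL U)v,v)+\frac{\mu^2}2\sum_k\|B_kv\|^2\Big|
\le N\mu\delta^{\gamma-1}\|v\|^2+N\mu^3\rho\|v\| .
$$
By \eqref{U1}, the right-hand side of \eqref{mean} with $G=U$ is at
most $N\mu$. Thus
$$
\sum_k\cE\|B_kv\|^2\le N\mu^{-1}\delta^{\gamma-1}+N\mu\delta^\gamma .
$$
For $\mu=\delta^{-1/2}$ the right-hand side is $N\delta^{\gamma-1/2}$,
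which is a negative power of $\lambda$. Since
$\|B_k-[Y_k,A]\|\le N\delta^\gamma$, the lemma is proved.

\begin{lemma}\label{l4}
Let $A\in\cN$ be differentiable, let $B\in\Psi^0$ be $\gamma$-H\"older
with $\gamma>0$, and let $\dot A+\cL A-B\in\cN$. Then $B\in\cN$.
\end{lemma}

Proof. Construct $U,B_k,C$ from $A$, and set
$$
\rho=\|Av\|+\sum_k\|B_kv\|+\|(C-B)v\|+\lambda^{-1}\|v\| .
$$
By Lemma \ref{l3}, $\cE\rho^2\le N\lambda^{-2\eps}$ for some $\eps>0$.
By \eqref{id} and \eqref{U3}, we have $\|B_kU(s)Kv\|\le N\mu\rho$ for
$k\geq1$, $K\in\Psi^0$, and $|s|\le\mu$. Therefore
\eqref{U1}--\eqref{U3} give
\begin{equation}\label{U4}
\begin{gathered}
\|[Y_k,U]Kv\|+\|[Y_k,U]^*Kv\|\le N\mu^2\rho,\\
\|(\dot U+\cL U)v-i\mu Bv\|\le N\mu^3\rho .
\end{gathered}
\end{equation}

Take $G=B^\delta U$. Then $[Y_k,G]=[Y_k,B^\delta]U+B^\delta[Y_k,U]$, so
the right-hand side of \eqref{mean} is at most
$N+N\mu^2\lambda^{-\eps}$. Next,
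$$
\dot G+\cL G=B^\delta(\dot U+\cL U)+(\dot B^\delta+\cL B^\delta)U
+\sum_k[Y_k,B^\delta][Y_k,U].
$$
By \eqref{moll} and \eqref{U4},
$$
\big|((\dot G+\cL G)v,v)-i\mu\|Bv\|^2\big|
\le N(\delta^{-1}+\mu\delta^\gamma)\|v\|^2+N\mu^3\rho\|v\| .
$$
Now \eqref{mean} implies that
$$
\cE\|Bv\|^2\le N(\mu^{-1}\delta^{-1}+\delta^\gamma
+\mu^2\lambda^{-\eps}).
$$
It remains to take $\mu=\lambda^{\eps/3}$ and $\delta=\mu^{-1/2}$. The
lemma is proved.

\begin{corollary}\label{cor}
If $V\in\bL$, then $A_V:=\Lambda^{-1}V\in\cN$.
\end{corollary}

Proof. We check that the real fields $V\in\cB$ with $A_V\in\cN$ form a
set with all the properties listed in Definition \ref{dL}. This set
contains $X_k$, $k\in J$, by Lemma \ref{l1}. It is closed under linear
combinations because $\cN$ is an ideal. For $k=0,...,m$ and any $V$ we
have
\begin{equation}\label{br}
[Y_k,A_V]-A_{[X_k,V]}-K_kA_V\in\Psi^{-1},\quad
K_k=[Y_k,\Lambda^{-1}]\Lambda\in\Psi^0 .
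\end{equation}
Hence (a) and (b) follow from Lemmas \ref{l2} and \ref{l3}. In the
situation of (c) we have $V\in\cB^1$, so that $[Y_k,A_V]$ and
$A_{[X_k,V]}$ are negligible for $k\ge1$. Using \eqref{br} twice, we
get
$$
[Y_k,[Y_k,A_V]]-A_{[X_k,[X_k,V]]}\in\cN,\quad k\geq1.
$$
Together with \eqref{br} for $k=0$ this gives
$\dot A_V+\cL A_V-A_W\in\cN$, and $A_W\in\cN$ by Lemma \ref{l4}. The
corollary is proved.

\section{Proof of Theorem \ref{t1}}\label{p1}

We use Lenglart's inequality \cite[Proposition IV.4.7]{RY} in the
following form. Let $y,a$ be nonnegative continuous adapted processes
starting at zero, let $a$ be increasing, and let
$Ey_{\tau'}\le Ea_{\tau'}$ for all stopping times $\tau'\le T$. Then
$$
E\sup_{t\le\tau}y_t^{p/2}\le N_pEa_\tau^{p/2},\quad0<p<2 .
$$

Take $\phi_0,\phi\in C_0^\infty(\bR^d)$ such that $\phi$ is supported
in $1\le|\xi|\le4$ and $\phi_0(\xi)+\sum_\lambda\phi(\xi/\lambda)=1$,
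where $\lambda=1,2,4,...$. Let $\Pi_0$ and $\Pi_\lambda$ be the
corresponding Fourier multipliers. For every real $s$ we have
$\lambda^s\Pi_\lambda\in\Psi^s$ uniformly in $\lambda$.

Let $p,r,\zeta',\tau$ be as in (ii). Take
$\chi,\eta\in C_0^\infty(\cO_T)$ such that $0\le\eta\le1$, $\eta=1$
near the support of $\chi$, and $\zeta'=1$ on the support of $\eta$.
For an arbitrary $s\in\bR$ set
$$
\Theta_s=\int_0^\tau\big[\|\eta u\|_s^2+\|\eta f\|_s^2
+\sum_k\|\eta g^k\|_{s+1}^2\big]dt .
$$

{\em Step 1}. Let $\psi=\Pi_\lambda\chi$ and $v=\psi u$. Since $\psi$
is smoothing, $v$ is as in Section \ref{ito}, with $v_0=0$ and with the
free terms \eqref{free}. The $Y_k$ are differential operators, so in
\eqref{free} we may replace $u,f,g^k$ with $\eta u,\eta f,\eta g^k$.
As $\lambda^s\psi\in\Psi^s$, we obtain
\begin{equation}\label{s1}
\int_0^\tau(\|v\|^2+F)\,dt\le N\lambda^{-2s}\Theta_s .
\end{equation}
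By \eqref{en} and Lenglart's inequality,
\begin{equation}\label{s2}
E\sup_{t\le\tau}\|v_t\|^p\le N\lambda^{-sp}E\Theta_s^{p/2}.
\end{equation}
The same estimates with $\lambda=1$ hold for $\Pi_0\chi u$.

{\em Step 2}. Set $A_j=\Lambda^{-1}V^j$. We have
$(1-\eta)D_lv=[D_l\Pi_\lambda,\eta]\chi u$, and
$\lambda^s[D_l\Pi_\lambda,\eta]\in\Psi^s$. We estimate $\eta Dv$ by
applying \eqref{H} to the real and imaginary parts of the gradient
$Dv$. Thus, for almost all $t<\tau$,
$$
\lambda^2\|v\|^2\le\|Dv\|^2\le2r\sum_{j\le r}\|V^jv\|^2
+N\lambda^{-2s}\|\eta u\|_s^2 .
$$
Since $\|V^jv\|^2=(A_jv,\Lambda V^jv)\le N\lambda^2\|A_jv\|\,\|v\|$, it
follows that
\begin{equation}\label{s3}
\|v\|^2\le N\sum_{j\le r}\|A_jv\|^2+N\lambda^{-2s-2}\|\eta u\|_s^2 .
\end{equation}

By Corollary \ref{cor} and the linearity of \eqref{model}, there is an
$\eps\in(0,1]$, independent of $s,\chi,\eta$, such that for all
stopping times $\tau'\le T$
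$$
E\int_0^{\tau'}\sum_{j\le r}\|A_jv\|^2dt\le N\lambda^{-2\eps}
E\Big[\sup_{t\le\tau'}\|v_t\|^2+\int_0^{\tau'}F\,dt\Big].
$$
Lenglart's inequality and \eqref{s1}--\eqref{s3} now yield
\begin{equation}\label{s4}
E\Big(\int_0^\tau\|v\|^2dt\Big)^{p/2}
\le N\lambda^{-(s+\eps)p}E\Theta_s^{p/2}.
\end{equation}

{\em Step 3}. We sum \eqref{s2} and \eqref{s4} over $\lambda$, using
the subadditivity of $y^{p/2}$, and obtain
\begin{equation}\label{s5}
E\sup_{t\le\tau}\|\chi u\|_{s-1}^p
+E\Big(\int_0^\tau\|\chi u\|_{s+\eps/2}^2\,dt\Big)^{p/2}
\le NE\Theta_s^{p/2}.
\end{equation}
If the right-hand side is finite, then by \eqref{s2} the dyadic series
for $\chi u$ converges in $H^{s-1}$ uniformly on $[0,\tau]$ (a.s.), so
that $\chi u$ is continuous in $H^{s-1}$ there.

Insert a sufficiently long finite chain of cut-off functions between
$\zeta'$ and $\zeta$. Using the second term in \eqref{s5} repeatedly,
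we raise the Sobolev index of $u$ from $s$ to $n+1$ by steps of size at
most $\eps/2$. Then we use the first term with $s=n+1$. This proves
\eqref{est}. It also shows that $\zeta u$ is continuous in $H^n$ on
$[0,\tau]$ (a.s.) if the right-hand side of \eqref{est} is finite.

{\em Step 4}. To prove (i), fix $\zeta,\zeta',n$ and take $s$ such that
$\zeta'u\in L_2([0,T],H^s)$ (a.s.). Let $\tau_r$ be the infimum of the
times $t\le T$ at which one of the following happens, with $\tau_r=T$
if there are none:

-- the integral in \eqref{est}, taken over $[0,t]$, exceeds $r$;

-- the set of instants in $[0,t]$ at which \eqref{H} fails at some
point where $\zeta'\ne0$ has positive measure.

Then $\tau_r$ is a stopping time to which (ii) applies, with a finite
right-hand side. Hence $\zeta u$ is continuous in $H^n$ on $[0,\tau_r]$
(a.s.). For almost every $\omega\in\Omega_0$ we have $\tau_r=T$ if $r$
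is large enough. Taking countably many $\zeta$ and $n$ and using the
Sobolev embedding theorem, we get (i). The theorem is proved.

\begin{remark}
Suppose that Assumption \ref{a2} holds with $\Omega_0=\Omega$ and
nonrandom $r$. Let $u^y$ be the solution from Lemma \ref{exist} with
$u_0=\delta_y$. The map $y\to\delta_y\in H^s$ is of class $C^l$ if
$s<-l-d/2$. By \eqref{est} with $p=1$, the map $y\to\zeta u^y$ is
smooth with values in $L_1(\Omega,C([0,T],H^n))$. By the Sobolev
embedding in $y$, the fundamental solution $u^y_t(x)$ therefore has a
modification which is smooth in $(x,y)\in\cO\times\bR^d$ for $t>0$.
For real equations satisfying the condition of \cite{K2}, smoothness of
the kernel was proved in \cite{K3}.
\end{remark}

\section{Proof of Theorem \ref{t2}}\label{p2}

Let $v=\Pi_\lambda\chi u$ be as in Section \ref{p1}. The assumption on
$u$, equation \eqref{model}, and Doob's inequality give
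\begin{equation}\label{mom}
E\sup_{t\le T}\|v_t\|_2^2+E\int_0^TF\,dt<\infty .
\end{equation}
Let $v$ be any solution of \eqref{model} satisfying \eqref{mom}, and
let $G$ be admissible and independent of $\omega''$. Then
$E(\int_0^T|S^k(G)|^2dt)^{1/2}<\infty$. Consequently,
$$
E''\int_0^tS^k(G)\,dw^k_s=
\begin{cases}\int_0^tE''S^k(G)\,dw^k_s,&k\le m',\\0,&k>m'.\end{cases}
$$
Indeed, this is clear for bounded step integrands and extends by
Davis's inequality.

Now regard $v$ as a process on $\Omega'$ with values in
$L_2(\Omega'',H^2)$, and replace $(\cdot,\cdot)$ and $\|\cdot\|_s^2$
everywhere with $E''(\cdot,\cdot)$ and $E''\|\cdot\|_s^2$. Applying
$E''$ to \eqref{I}, we see that Lemma \ref{lito} holds in the new
notation. The only change is that the stochastic integrals with $k>m'$
are absent.

Sections \ref{neg} and \ref{p1} use only Lemma \ref{lito}, formulas
\eqref{free}, the Cauchy--Schwarz inequality, and estimates for
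operators which are now independent of $\omega''$. Such estimates hold
in the new norms with the same constants. The presence of a particular
stochastic integral is used only in Lemma \ref{l1}, which we now need
only for $k\le m'$. Therefore, with \eqref{mom} included in the
definition of a $\lambda$-pair, those sections prove \eqref{est} in the
new norms for stopping times on $\Omega'$. Step 4 of Section \ref{p1}
then gives $\sup_tE''\|\zeta u_t\|_n^2<\infty$ almost surely on
$\Omega_0$.

Finally, the norm of $E''\zeta u_t\otimes\overline{\zeta u_t}$ in
$H^n(\bR^{2d})$, $n\ge0$, is at most $E''\|\zeta u_t\|_n^2$. The
theorem is proved.

\section{Proof of Theorem \ref{t3}}\label{p3}

We remove the drift and the noises with $\theta_k=\pm1$ by Wentzell's
change of variables, as in \cite{K2}. Then we construct a solution
carried by an integral manifold of $\cI$.

{\em Step 1}. The ring of analytic germs at $x_0$ is Noetherian. Hence
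there are $V_1,...,V_q\in\cI$ and a neighborhood $\cU$ of $x_0$ in
which the fields $X_k$, $k\in J$, and $[X_k,V_j]$, $0\le k\le m$, are
linear combinations of $V_1,...,V_q$ with analytic coefficients. By
Nagano's theorem \cite{Na}, a Lie algebra of analytic vector fields has
an integral manifold through every point. The form of \eqref{eq} does
not depend on the coordinates. We may therefore assume that $x_0=0$,
that $x=(x',x'')$, and that the $V_j$ are tangent in $\cU$ to
$\Sigma=\{x''=0\}$, where $\dim\Sigma=\dim\cI(x_0)<d$.

Let $\xi_t(x)$ be the flow of diffeomorphisms (see \cite{Ku}) of the
Stratonovich equation
$$
d\xi_t=-\sigma^0(\xi_t)\,dt-\sum_{k\notin J}
\theta_k\sigma^k(\xi_t)\circ dw^k_t,
$$
where $k\notin J$ refers to $1\le k\le m$. For functions set
$\hat\varphi=\varphi(\xi_t)$, and for vector fields set
$\hat V=(D\xi_t)^{-1}V(\xi_t)$. Then
\begin{equation}\label{pull}
d\hat V=-\widehat{[X_0,V]}\,dt
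-\sum_{k\notin J}\theta_k\widehat{[X_k,V]}\circ dw^k_t .
\end{equation}

Take balls $\cO'\Subset\cU_1\Subset\cU_2\Subset\cU$ centered at the
origin. There is a stopping time $\tau$ with $P(\tau>0)>0$ such that
for $t\le\tau$ we have $\xi_t(\cU_2)\subset\cU$ and
$\xi_t^{-1}(\cO')\subset\cU_1$, and all derivatives of $\xi_t$ and
$(D\xi_t)^{-1}$ are bounded on $\cU_2$ by nonrandom constants. It
suffices to let these constants grow fast enough with the order of the
derivative.

For $x\in\Sigma\cap\cU_2$ and $t\le\tau$, \eqref{pull} is a homogeneous
linear system for the $x''$-components of
$\hat V_1(x),...,\hat V_q(x)$, with zero initial data. Hence the
$\hat V_j$, and with them the $\hat X_k$, $k\in J$, are tangent to
$\Sigma$ in $\cU_2$ for $t\le\tau$.

{\em Step 2}. Suppose that a distribution-valued process $u$ has a
stochastic differential. By the It\^o--Wentzell formula
\cite[Section 6]{K2}, $u$ satisfies \eqref{eq} with $f=g^k=0$ if and
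only if
\begin{equation}\label{hat}
\begin{split}
d\hat u={}&\Big[\sum_{k\in J}\big(\tfrac12\hat X_k^2
+\bar\theta_k\hat\nu^k\hat X_k\big)+\hat c_1\Big]\hat u\,dt\\
&+\sum_{k\in J}\theta_k\hat X_k\hat u\,dw^k_t
+\sum_k\hat\nu^k\hat u\,dw^k_t,
\end{split}
\end{equation}
where $c_1=c-\sum_{k\notin J}\theta_k(X_k\nu^k)$. We look for $\hat u$
in the form $a_t(x')\delta(x'')$. By Step 1, for $k\in J$ we have in
$\cU_2$
$$
\hat X_k(a\delta)=(Z_ka-\alpha_ka)\delta .
$$
Here $Z_k$ is the restriction of $\hat X_k$ to $\Sigma$, and the real
function $\alpha_k$ is the divergence in $x''$ of its $x''$-component.
Set $Z_k=0$ and $\alpha_k=0$ for $k\notin J$. Then \eqref{hat} becomes
an equation for $a$ of the form \eqref{ops}--\eqref{eq}, with
$$
Z_k,\quad-\sum_k\kappa_k\alpha_kZ_k,\quad\hat\nu^k-\theta_k\alpha_k
$$
in place of $X_k$, $X_0$, $\nu^k$, and with a new $c$.

Multiply these data by $I_{t\le\tau}$ and by a function from
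$C_0^\infty(\cU_2)$ equal to one on $\cU_1$. Lemma \ref{exist} provides
a solution $a$, smooth in $x'$ and continuous in $(t,x')$, with
$a_0\in C_0^\infty(\Sigma)$ and $a_0(0)=1$. (If $\Sigma$ is a point, we
just solve a scalar linear equation.) For $t\le\tau$ define $u_t$ as
the distribution
$$
C_0^\infty(\cO')\ni\varphi\to
\int_\Sigma a_t(x')\varphi(\xi_t(x',0))\det D\xi_t(x',0)\,dx' .
$$
By It\^o's formula $u$ has a stochastic differential, and
$\hat u=a\delta$. Hence $u$ satisfies \eqref{eq} in $\cO'$ with
$f=g^k=0$ up to time $\tau$. For $t>\tau$ set $u_t=u_\tau$,
$f_t=-Lu_\tau$, and $g^k_t=-M_ku_\tau$.

Let $\Omega_0$ be the event that $\tau\ge T'$ and that $a_t(0)\ne0$ and
$\xi_t(0)\in\cO'$ for all $t\le T'$. It has positive probability for
small $T'$. On this event $u_t$ is a nonzero measure carried by
$\xi_t(\Sigma)$. The theorem is proved.

\section{An example}\label{ex}

In \cite{K2} the coefficients only need to be predictable. We show that
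for imaginary noise this is not enough, even if $X_1,...,X_m$ and their
first brackets span $\bR^d$ uniformly.

Let $d=m=2$, denote the coordinates by $(x,y)$, and take
$\theta_1=\theta_2=-i$, $X_0=0$, and $c=\nu^k=0$. With $z=x-w^2_t$ set
$$
X_1=D_x-w^1_tD_y,\quad X_2=zD_y,\quad\text{so that}\quad[X_1,X_2]=D_y .
$$
The function
$$
\Phi=y+w^1_tz+\tfrac i2z^2+\int_0^tw^1_s\,dw^2_s
$$
takes values in the closed upper half-plane and satisfies
$$
X_1\Phi=iz,\quad X_2\Phi=z,\quad X_1^2\Phi=i,\quad X_2^2\Phi=0,
$$
$$
d\Phi=\tfrac i2\,dt+z\,dw^1_t-iz\,dw^2_t .
$$
Thus $\Phi$ solves \eqref{eq} with $f=g^k=0$. Moreover, $(d\Phi)^2=0$
and $(X_1\Phi)^2+(X_2\Phi)^2=0$, so holomorphic functions of $\Phi$ are
solutions too. Letting $\eps\downarrow0$ in $(\Phi+i\eps)^{5/2}$, we
see that $u=\Phi^{5/2}$ is a solution. For every $t$ it fails to be
smooth at the point where $\Phi=0$.

To place this in the setting of Section \ref{main}, fix $\gamma<1/2$,
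let $\cO$ be the disc of radius $2$ about the origin, and cut off the
fields outside $\cO$. Let $\tau$ be the first time at which
$|\int_0^tw^1_s\,dw^2_s|$ plus the $\gamma$-H\"older seminorm of $w$ on
$[0,t]$ reaches one. After $\tau$ freeze $u$ and the coefficients, and
set $f=-Lu$ and $g^k=-M_ku$. Then $X_1,X_2\in\cB^\gamma$. For small $T$
the event $\Omega_0=\{\tau\ge T\}$ has positive probability. On it
$f=g^k=0$, and the singular point stays in $\cO$. Hence Theorem
\ref{t1} becomes false if rule (b) is extended to any $\gamma<1/2$. We
do not know what happens for $\gamma=1/2$.

\begin{thebibliography}{99}

\bibitem{Be} V.P. Belavkin, {\em Quantum stochastic calculus and
quantum nonlinear filtering}, J. Multivariate Anal. 42 (1992),
171--201.

\bibitem{BM} J.-M. Bismut and D. Michel, {\em Diffusions
conditionnelles. I. Hypoellipticit\'e partielle}, J. Funct. Anal. 44
(1981), 174--211.

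\bibitem{BV} Z. Brze\'zniak and M. Veraar, {\em Is the stochastic
parabolicity condition dependent on $p$ and $q$?}, Electron. J. Probab.
17 (2012), no. 56.

\bibitem{CM} M. Chaleyat-Maurel and D. Michel, {\em Hypoellipticity
theorems and conditional laws}, Z. Wahrsch. Verw. Gebiete 65 (1984),
573--597.

\bibitem{FG} F. Fagnola and F. Girotti, {\em Irreducibility and
regularisation properties of Gaussian quantum Markov semigroups},
arXiv:2609.01547.

\bibitem{Ho} L. H\"ormander, {\em The analysis of linear partial
differential operators III}, Springer, 1985.

\bibitem{Kn} J.J. Kohn, {\em Pseudo-differential operators and
hypoellipticity}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973,
61--69.

\bibitem{Ko1} V.N. Kolokoltsov, {\em Localization and analytic
properties of the solutions of the simplest quantum filtering
equation}, Rev. Math. Phys. 10 (1998), 801--828.

\bibitem{Ko2} V.N. Kolokoltsov, {\em Quantum filtering and propagation
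of chaos for open quantum systems, with applications to quantum
feedback control and quantum mean-field games}, arXiv:2607.08507.

\bibitem{K1} N.V. Krylov, {\em H\"ormander's theorem for parabolic
equations with coefficients measurable in the time variable}, SIAM J.
Math. Anal. 46 (2014), 854--870.

\bibitem{K2} N.V. Krylov, {\em H\"ormander's theorem for stochastic
partial differential equations}, St. Petersburg Math. J. 27 (2016),
461--479; arXiv:1309.5543.

\bibitem{K3} N.V. Krylov, {\em Hypoellipticity for filtering problems
of partially observable diffusion processes}, Probab. Theory Related
Fields 161 (2015), 687--718.

\bibitem{Ku} H. Kunita, {\em Stochastic flows and stochastic
differential equations}, Cambridge Univ. Press, 1990.

\bibitem{KS} S. Kusuoka and D. Stroock, {\em The partial Malliavin
calculus and its application to non-linear filtering}, Stochastics 12
(1984), 83--142.

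\bibitem{Mo} C.M. Mora, {\em Regularity of solutions to quantum master
equations: a stochastic approach}, Ann. Probab. 41 (2013), 1978--2012.

\bibitem{Na} T. Nagano, {\em Linear differential systems with
singularities and an application to transitive Lie algebras}, J. Math.
Soc. Japan 18 (1966), 398--404.

\bibitem{No} J. Norris, {\em Simplified Malliavin calculus},
S\'eminaire de Probabilit\'es XX, Lecture Notes in Math. 1204,
Springer, 1986, 101--130.

\bibitem{Q} J. Qiu, {\em $L^2$-theory of linear degenerate SPDEs and
$L^p$ $(p>0)$ estimates for the uniform norm of weak solutions},
arXiv:1503.06162.

\bibitem{RY} D. Revuz and M. Yor, {\em Continuous martingales and
Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{Sm} H.F. Smith, {\em Lindblad evolution with subelliptic
diffusion}, arXiv:2601.04489.

\end{thebibliography}

\end{document}
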